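\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\re}{Re}

\title{A short proof of White's $L^2$ autoconvolution inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the infimum of $\|f\ast f\|_2^2$ over all $f\colon[-1/2,1/2]\to\mathbb{R}$ of integral 1 lies between $0.5746376$ and $0.5746426$. This slightly sharpens a theorem of White, whose proof uses a convex program with $30000$ Fourier coefficients. Our proof needs no computer. We sample the Fourier transform at odd multiples of $1/4$ and obtain both bounds in closed form, in terms of $\pi$, $\Gamma(1/4)$ and Catalan's constant.
\end{abstract}

\section{Introduction}

A set of integers is a \emph{$B_h[g]$ set} if no integer is a sum of $h$ of its elements in more than $g$ ways, ignoring the order of the summands. Write $R_h[g](N)$ for the maximum size of such a set inside $\{1,\ldots,N\}$. For several small pairs $(g,h)$, a method of Green~\cite{BG} turns upper bounds for $R_h[g](N)$ into a question about convolutions. Let $\mathcal{F}$ consist of the real functions $f\in L^1(-1/2,1/2)$ with $\int f=1$, extended by zero to $\mathbb{R}$, and put
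\[ \mu_2^2=\inf_{f\in\mathcal{F}}\int_{-1}^{1}(f\ast f)(x)^2\,dx. \]
For example, White~\cite[Corollary 2]{EW} uses Green's method to show that Sidon sets of order four satisfy $R_4[1](N)\le(1+o(1))(4N/\mu_2^2)^{1/4}$. Finding $\mu_2$ is part of Problem 35 on Green's list~\cite{BGP}. Successive estimates include the following.
\begin{align*}
4/7&\le\mu_2^2 &&\text{Green \cite{BG}}\\
0.574575&\le\mu_2^2 &&\text{Martin \& O'Bryant \cite{MO}}\\
0.574635728&\le\mu_2^2\le 0.574643711 &&\text{White \cite[Theorem 1]{EW}}
\end{align*}
White solves a large convex program, and then verifies each bound by summing about a million terms. Rechnitzer~\cite{AR} has since found 128 digits of $\mu_2^2$, using series of Bessel functions, asymptotic expansions of their tails, and ball arithmetic. We do not compete with that precision. Our aim is a proof of White's theorem that can be checked by hand.

\begin{theorem}\label{MT}
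We have
\[ 0.5746376<\mu_2^2<0.5746426. \]
The same bounds hold if the infimum is restricted to nonnegative $f\in\mathcal{F}$.
\end{theorem}

The proofs in \cite{EW,AR} express $\|f\ast f\|_2^2$ through the values of the Fourier transform of $f$ on $\frac12\mathbb{Z}$. The key step here is to use $\frac12\mathbb{Z}+\frac14$ instead. For nearly optimal $f$, half of these samples are almost zero, so little is lost by discarding them. The other half determine $\int f$ by an explicit linear formula, and H\"older's inequality then gives the lower bound. The upper bound comes from a multiple of
\[ \frac{25+4\cos\pi x}{\sqrt{\cos\pi x}}, \]
which nearly attains equality in the same argument.

Several ingredients have appeared before. Bounding $\mu_2$ from below by applying H\"older's inequality to a kernel that is constant on $[-1/2,1/2]$ is due to Green~\cite{BG}, and is also the method of \cite{MO,EW,AR}. Our kernel is the real part of Schwarz's conformal map from a disc onto a square. The Fourier transform of $(\cos\pi x)^{-1/2}$ was proposed as an approximate extremizer, for the corresponding problem in a Paley--Wiener space, by Brevig, Chirre, Ortega-Cerd\`a \& Seip~\cite{BCOS}. Starting from it, Bondarenko, Ortega-Cerd\`a \& Seip~\cite{BOS} proved that the positive zeros of the true extremizer are $n+3/4+o(1)$, which explains why our choice of samples is efficient. Our test function is an analogue of Rechnitzer's combination of $(1-4x^2)^{-1/2}$ and $(1-4x^2)^{1/2}$. No result from these papers is used below. Beyond textbook analysis, we need only classical gamma function identities and the decimal values of the three constants named in the abstract.

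\section{Three identities}

For $f\in L^1(-1/2,1/2)$ and $y\in\mathbb{R}$, write
\[ \tilde f(y)=\int_{-1/2}^{1/2}e^{-2\pi ixy}f(x)\,dx. \]
For $n\ge0$ let $c_n=4^{-n}\binom{2n}{n}$, so that $(1+t)^{-1/2}=\sum_{n\ge0}(-1)^nc_nt^n$ when $|t|<1$. Put $d_n=(4n+1)c_n^2$. Then $d_1=5/4$, Wallis' formula gives $d_n\to4/\pi$, and
\[ \frac{d_{n+1}}{d_n}=\frac{(4n+5)(2n+1)^2}{(4n+1)(2n+2)^2}=1+\frac{1}{(4n+1)(2n+2)^2}>1. \]
Therefore
\begin{equation}\label{wallis}
\frac54\le d_n<\frac4\pi\qquad\text{for all }n\ge1.
\end{equation}

Our first identity is a shifted form of Parseval's theorem.

\begin{lemma}\label{sample}
Every real $f\in L^1(-1/2,1/2)$ satisfies
\[ \|f\ast f\|_2^2=\sum_{n\ge0}|\tilde f(n+\tfrac14)|^4+\sum_{n\ge0}|\tilde f(n+\tfrac34)|^4, \]
where both sides may be infinite.
\end{lemma}

\begin{proof}
The function $e^{-\pi ix/2}(f\ast f)(x)$ is integrable and supported on $[-1,1]$. Its Fourier coefficients on that interval are
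\[ \frac12\int_{-1}^1e^{-\pi ikx}e^{-\pi ix/2}(f\ast f)(x)\,dx=\frac12\tilde f(\tfrac k2+\tfrac14)^2,\qquad k\in\mathbb{Z}. \]
An integrable function is in $L^2$ exactly when its Fourier coefficients are square summable, so Parseval's theorem gives $\|f\ast f\|_2^2=\frac12\sum_{k\in\mathbb{Z}}|\tilde f(\frac k2+\frac14)|^4$ in all cases. The points $\frac k2+\frac14$ are the points $\pm(n+\frac14)$ and $\pm(n+\frac34)$ with $n\ge0$, and $|\tilde f|$ is even because $f$ is real.
\end{proof}

The second identity recovers $\int f$ from the samples in the first of these two sums. Define
\begin{equation}\label{Adef}
A=\int_0^1\frac{dw}{\sqrt{1+w^4}}=\frac12\int_0^\infty\frac{dw}{\sqrt{1+w^4}}=\frac{\Gamma(1/4)^2}{8\sqrt\pi}.
\end{equation}
Here the substitution $w\mapsto1/w$ gives the middle equality, and $t=w^4$ turns the integral over $(0,\infty)$ into the beta integral $\frac14B(\frac14,\frac14)$.

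\begin{lemma}\label{mass}
Every real $f\in L^1(-1/2,1/2)$ satisfies
\[ A\int_{-1/2}^{1/2}f(x)\,dx=\sum_{n\ge0}\frac{(-1)^nc_n}{4n+1}\re\tilde f(n+\tfrac14). \]
\end{lemma}

\begin{proof}
Using the principal square root, set
\[ \Phi(z)=\int_0^z\frac{dw}{\sqrt{1+w^4}}=\sum_{n\ge0}\frac{(-1)^nc_n}{4n+1}z^{4n+1}. \]
The integral is analytic in the sector $|\arg z|<\pi/4$. By \eqref{wallis} the coefficients of the series are $O(n^{-3/2})$, so it converges uniformly for $|z|\le1$. Hence the two expressions also agree at $z=e^{\pi ix/2}$ for $|x|<1/2$. At such a point $1+z^4=2z^2\cos\pi x$, and so
\[ \frac{d}{dx}\Phi(e^{\pi ix/2})=\frac{\pi i}{2}\cdot\frac{z}{\sqrt{1+z^4}}=\frac{\pi i}{2\sqrt{2\cos\pi x}}. \]
This is purely imaginary, so $\re\Phi(e^{\pi ix/2})$ is constant and equal to $\Phi(1)=A$. That is,
\[ \sum_{n\ge0}\frac{(-1)^nc_n}{4n+1}\cos\big(2\pi(n+\tfrac14)x\big)=A\qquad\text{for }|x|<1/2. \]
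Multiply by $f(x)$ and integrate term by term.
\end{proof}

The third identity gives the samples of our test functions.

\begin{lemma}\label{test}
For $\beta\ge0$ and $|x|<1/2$, let $h_\beta(x)=(2\cos\pi x)^{-1/2}+\beta(2\cos\pi x)^{1/2}$. Then $\tilde h_\beta(\frac14)=1+\beta$, and
\[ \tilde h_\beta(n+\tfrac14)=(-1)^nc_n\quad(n\ge1),\qquad \tilde h_\beta(n+\tfrac34)=(-1)^n\beta(c_n-c_{n+1})\quad(n\ge0). \]
\end{lemma}

\begin{proof}
Cauchy's beta integral \cite[\S5.12]{DLMF} states that for $s>-1$ and $y\in\mathbb{R}$,
\[ \int_{-1/2}^{1/2}(2\cos\pi x)^se^{-2\pi ixy}\,dx=\frac{\Gamma(1+s)}{\Gamma(1+s/2+y)\,\Gamma(1+s/2-y)}, \]
where $1/\Gamma$ vanishes at $0,-1,-2,\ldots$. In particular
\begin{equation}\label{h0}
\tilde h_0(y)=\frac{\sqrt\pi}{\Gamma(\frac34+y)\,\Gamma(\frac34-y)}.
\end{equation}
Thus for $n\ge0$ we have $\tilde h_0(n+\frac34)=0$ and $\tilde h_0(n+\frac14)=\sqrt\pi/\big(n!\,\Gamma(\frac12-n)\big)=(-1)^nc_n$. Since $h_\beta(x)=(1+2\beta\cos\pi x)h_0(x)$,
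\[ \tilde h_\beta(y)=\tilde h_0(y)+\beta\tilde h_0(y-\tfrac12)+\beta\tilde h_0(y+\tfrac12). \]
The stated values follow, using $\tilde h_0(-\frac14)=\tilde h_0(\frac14)=1$ for the first one.
\end{proof}

\section{Quantitative results}

Both bounds will be expressed through $A$ and the two sums
\[ P=\sum_{n\ge1}\frac1{(4n+1)^2},\qquad Q=\sum_{n\ge1}\frac{c_n^2}{4n+1}. \]
Let $G=\sum_{n\ge0}(-1)^n(2n+1)^{-2}$ be Catalan's constant. Averaging this series with $\sum_{n\ge0}(2n+1)^{-2}=\pi^2/8$ gives
\[ 1+P=\frac{\pi^2}{16}+\frac G2. \]
To evaluate $Q$, apply Lemma~\ref{mass} to $h_0$. By Lemma~\ref{test}, \eqref{Adef}, \eqref{h0} and the reflection formula $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$, we recover a sum known to Ramanujan:
\[ 1+Q=A\,\tilde h_0(0)=\frac{A\sqrt\pi}{\Gamma(3/4)^2}=\frac{\Gamma(1/4)^4}{16\pi^2}. \]
The standard values $\Gamma(1/4)=3.6256099082\ldots$ and $G=0.9159655941\ldots$ \cite[\S5.4, \S25.11]{DLMF} now give
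\begin{equation}\label{values}
A^4=0.7385653\ldots,\qquad P=0.07483307\ldots,\qquad Q=0.09421980\ldots,
\end{equation}
where the decimals are truncated, not rounded.

\subsection{The upper bound}

Lemmas~\ref{mass} and~\ref{test} show that $A\int h_\beta=1+\beta+Q$. Hence $f=Ah_\beta/(1+\beta+Q)$ is a nonnegative member of $\mathcal{F}$. By Lemmas~\ref{sample} and~\ref{test},
\begin{equation}\label{exact}
\|f\ast f\|_2^2=\frac{A^4}{(1+\beta+Q)^4}\bigg((1+\beta)^4+\sum_{n\ge1}c_n^4+\beta^4\sum_{n\ge0}(c_n-c_{n+1})^4\bigg).
\end{equation}
We bound the two sums in turn. For $n\ge1$, \eqref{wallis} gives $(d_n-\frac54)(\frac4\pi-d_n)\ge0$, that is, $d_n^2\le(\frac54+\frac4\pi)d_n-\frac5\pi$. Dividing by $(4n+1)^2$, summing, and using \eqref{values}, we obtain
\[ \sum_{n\ge1}c_n^4\le\Big(\frac54+\frac4\pi\Big)Q-\frac5\pi P<0.1186387. \]
The difference $c_n-c_{n+1}=c_n/(2n+2)$ equals $1/2$ for $n=0$. For $n\ge1$ these differences lie in $[0,1/8]$ and add up to $c_1=1/2$. Hence
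\[ \sum_{n\ge0}(c_n-c_{n+1})^4\le\frac1{2^4}+\frac1{8^3}\cdot\frac12=\frac{65}{1024}. \]
Take $\beta=0.08$. The bracket in \eqref{exact} is then less than
\[ 1.36048896+0.1186387+0.0000026<1.4791303, \]
while $(1+\beta+Q)^4>1.1742198^4>1.9010677$. Therefore
\[ \mu_2^2\le\|f\ast f\|_2^2<\frac{0.7385654\times1.4791303}{1.9010677}<0.5746426. \]

\subsection{The lower bound}

Let $f\in\mathcal{F}$ be arbitrary. We apply Lemma~\ref{mass}, H\"older's inequality and Lemma~\ref{sample}, in that order:
\begin{equation}\label{holder}
A^4\le\bigg(\sum_{n\ge0}\Big(\frac{c_n}{4n+1}\Big)^{4/3}\bigg)^{3}\sum_{n\ge0}|\tilde f(n+\tfrac14)|^4\le\bigg(\sum_{n\ge0}\Big(\frac{c_n}{4n+1}\Big)^{4/3}\bigg)^{3}\|f\ast f\|_2^2.
\end{equation}
The term $n=0$ in the bracket is 1. For the remaining terms, a second use of H\"older's inequality gives
\[ \sum_{n\ge1}\Big(\frac{c_n}{4n+1}\Big)^{4/3}=\sum_{n\ge1}\Big(\frac1{(4n+1)^2}\Big)^{1/3}\Big(\frac{c_n^2}{4n+1}\Big)^{2/3}\le(PQ^2)^{1/3}. \]
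By \eqref{values} we have $PQ^2<0.0006643212<0.0872555^3$. Since $1.0872555^3<1.2852714$, it follows that
\[ \mu_2^2\ge\frac{A^4}{\big(1+(PQ^2)^{1/3}\big)^3}>\frac{0.7385653}{1.2852714}>0.5746376. \]
The lower bound holds for every $f\in\mathcal{F}$, and the function used for the upper bound is nonnegative, so both assertions of Theorem~\ref{MT} are proved. \qed

\medskip

\noindent\textbf{Remark.} The following is not needed for the proof, but it explains the choice of $\beta$ and why the two bounds are so close. Equality in the first step of \eqref{holder} requires $\tilde f(n+\frac14)$ to be proportional to
\[ (-1)^n\Big(\frac{c_n}{4n+1}\Big)^{1/3}=(-1)^nc_nd_n^{-1/3}. \]
Now $d_0=1$, whereas \eqref{wallis} shows that $d_n$ is close to $1.26$ for every $n\ge1$. So the ideal samples are nearly proportional to $(-1)^nc_n$, except that the first should be enlarged by a factor $1.26^{1/3}\approx1.08$. These are the samples of $h_{0.08}$. The price of the adjustment is the last sum in \eqref{exact}, which carries the small factor $\beta^4$.

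\end{document}
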